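\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\co}[1]{\overline{#1}}
\newcommand{\STAB}{\mathrm{STAB}}
\newcommand{\CC}{\mathcal{C}}

\title{Kernel-$M$-Solvability in Imperfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{kernel-$M$-solvable} graphs: those for which an orientation has a kernel whenever each of its directed triangles contains at least two reversible arcs. By a theorem of Boros and Gurvich, all perfect graphs have this property. Langlois and Meunier asked whether the property characterizes perfect graphs, and which odd antiholes possess it.

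We settle both questions. An odd antihole is kernel-$M$-solvable if and only if it has at least nine vertices, so the first answer is negative. In fact, the ratio of the chromatic number to the clique number is unbounded on kernel-$M$-solvable graphs.

Our method is to apply Scarf's Lemma to the stable set polytope itself, whose extreme points are integral for every graph. It also shows that perfection is needed only locally: a graph is kernel-$M$-solvable if every ball of radius five in its complement is perfect. Finally, we prove that a banner-free graph (in particular, a claw-free graph) or the complement of a line graph is kernel-$M$-solvable if and only if it contains no odd hole and no antihole on seven vertices.
\end{abstract}

\section{Introduction}

Kernels are a common language for stability in games and matching markets. If the vertices of a digraph represent possible contracts, and an arc leads from each contract to the conflicting contracts that can displace it, then the kernels are the stable outcomes. The stable matchings of Gale and Shapley~\cite{GS}, as well as stable matchings in hypergraphs, arise in this way. Since a kernel need not exist, it is natural to ask which conflict graphs guarantee one for all consistent preferences.

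The answer depends on the meaning of consistency. Suppose that we only require \emph{clique-acyclicity}, meaning that every clique has a kernel. Then the answer is exactly the class of perfect graphs, as conjectured by Berge and Duchet. One direction is the theorem of Boros and Gurvich~\cite{BG96}, and the other follows from the Strong Perfect Graph Theorem~\cite{CRST}; see the survey~\cite{BG06}.

The subject of this paper is a second classical condition, attributed to Meyniel by Duchet~\cite{Duchet}. An orientation is \emph{$M$-clique-acyclic} if each directed triangle has at least two reversible arcs. This says that strict preference is transitive among mutually conflicting contracts, and it can be checked in polynomial time. A graph is \emph{kernel-$M$-solvable} if all of its $M$-clique-acyclic orientations have a kernel. Perfect graphs are kernel-$M$-solvable, and the converse was thought to be refuted by the antihole $\co{C_7}$ \cite[Observation~3.13]{BG06}. However, Langlois and Meunier~\cite{LM} found that $\co{C_7}$ is not kernel-$M$-solvable. They left two questions open:
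\begin{enumerate}
\item Does kernel-$M$-solvability characterize perfect graphs?
\item Which odd antiholes are kernel-$M$-solvable?
\end{enumerate}

\subsection{Our Contribution}

We begin with a general criterion for kernel-$M$-solvability (Theorem~\ref{thm:criterion}). It builds on the principle behind the work of Bir\'o, Cs\'aji and Schlotter~\cite{BCS} on stable hypergraph matching: Scarf's Lemma provides a dominating extreme point, and on an integral polytope this point is a stable solution. In their setting the constraints belong to agents who come with preferences, and integrality is a hypothesis on the hypergraph. We instead take all facets of the stable set polytope as constraints. Integrality then holds for every graph, and the task becomes to construct preferences for the facets. We show that this is possible whenever the facets are supported on graphs that we call \emph{tame}, together with all their induced subgraphs.

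Next, we prove that graphs of stability number at most two are tame, provided that they contain no induced $C_5$ or $\co{C_7}$. This answers both questions: an odd antihole is kernel-$M$-solvable if and only if it has at least nine vertices (Corollary~\ref{cor:antihole}).

We then consider graphs of arbitrary stability number. We show that a graph is tame if all balls of radius five in its complement are perfect. For $M$-clique-acyclic orientations, the Boros--Gurvich theorem therefore holds under a purely local hypothesis. We also show that substituting graphs of these two types into each other preserves tameness.

Finally, we combine these results with known structure theorems. Among banner-free graphs, which include all claw-free graphs, and among complements of line graphs, the only obstructions to kernel-$M$-solvability are the odd holes and $\co{C_7}$. We conjecture, but do not prove, that the same holds among all graphs. Table~\ref{tab:results} gives an overview.

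\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}lccc@{}}
\toprule
& \multicolumn{3}{c}{\textbf{Clique-acyclic orientations allowed}}\\
& Simple & $M$-clique-acyclic & All\\
\midrule
Odd antiholes $\co{C_n}$ & $n\ge 9$ \cite{LM} & $n\ge 9$ [C\ref{cor:antihole}] & never\\
Locally perfect graphs & always [T\ref{thm:main}] & always [T\ref{thm:main}] & perfect\\
Banner-free graphs & $\mathcal F$-free [T\ref{thm:char}] & $\mathcal F$-free [T\ref{thm:char}] & perfect\\
Complements of line graphs & $\mathcal F$-free [T\ref{thm:char}] & $\mathcal F$-free [T\ref{thm:char}] & perfect\\
All graphs & \textbf{?} & \textbf{?} & perfect\\
\bottomrule
\end{tabular}
\caption{The condition under which every allowed orientation of a graph has a kernel. The family $\mathcal F$ consists of the odd holes and $\co{C_7}$. The last column follows from~\cite{BG96,CRST}.}
\label{tab:results}
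\end{table}

\subsection{Related Work}

Several special cases of the Berge--Duchet conjecture were first proved for $M$-clique-acyclic orientations. These include parity graphs by Duchet~\cite{Duchet}, comparability graphs by Champetier~\cite{Champetier}, and perfectly orderable graphs by Blidia and Engel~\cite{BE}. All of these classes consist of perfect graphs.

The closest result to ours is due to Langlois and Meunier~\cite{LM}. They proved that every \emph{simple} clique-acyclic orientation of an odd antihole with at least nine vertices has a kernel, where simple means that no arc is reversible. Corollary~\ref{cor:antihole} extends this to the orientations in their open question.

The use of Scarf's Lemma~\cite{Scarf} for kernels goes back to Aharoni and Holzman~\cite{AH}, who applied it to the clique constraints of a perfect graph. Aharoni and Fleiner~\cite{AF} applied it to stable matchings in hypergraphs. Kir\'aly and Pap~\cite{KP} gave a proof of the Boros--Gurvich theorem that labels facets by vertices and invokes Sperner's Lemma, and they extended it to h-perfect graphs under an additional condition on odd holes. The idea of using facets other than cliques is theirs, and Theorem~\ref{thm:criterion} is a variant of it. What is new here is the construction of suitable rankings from the triangle condition alone, which occupies Section~\ref{sec:classes}.

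On the algorithmic side, Pass-Lanneau, Igarashi and Meunier~\cite{PIM} identified subclasses of perfect graphs in which kernels can be found in polynomial time. Very recently, Cs\'aji~\cite{Csaji} proved that the problem is $\mathsf{PPAD}$-hard for simple clique-acyclic orientations of perfect graphs. Hence our general existence theorem is unlikely to have a polynomial-time version.

\paragraph*{Organization.}
Section~\ref{sec:prelim} collects the definitions and the known results that we use. In Section~\ref{sec:criterion} we derive our criterion from Scarf's Lemma. Section~\ref{sec:classes} deals with tameness: we treat stability number two in Section~\ref{sec:two}, locally perfect graphs in Section~\ref{sec:local}, and substitution in Section~\ref{sec:subst}. Section~\ref{sec:char} draws the consequences, and Section~\ref{sec:concl} lists open problems. The routine proofs of two statements, labelled~$(\star)$, are in Appendix~\ref{sec:app}.

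\section{Preliminaries}\label{sec:prelim}

We fix our notation in Section~\ref{sec:notation}, and restate kernel-$M$-solvability in terms of preferences in Section~\ref{sec:orders}.

\subsection{Notation and Terminology}\label{sec:notation}

All graphs are finite, simple and non-empty. For a graph $G=(V,E)$, we write $\co G$ for its complement and $G[X]$ for the subgraph induced by $X\subseteq V$. The stability number, clique number and chromatic number are denoted by $\alpha(G)$, $\omega(G)$ and $\chi(G)$. Adjacency refers to $G$ unless we say otherwise, but \emph{distances are always measured in $\co G$}. We write $d(u,v)$ for this distance, which may be infinite, and set $B_r(v)=\{u\in V:d(u,v)\le r\}$. Thus $B_1(v)$ consists of $v$ and its non-neighbors, and every stable set containing $v$ lies in $B_1(v)$.

\medskip\noindent
{\bf Polyhedra and Scarf's Lemma.}
The \emph{stable set polytope} $\STAB(G)$ is the convex hull of the characteristic vectors of the stable sets of $G$. Apart from the inequalities $x\ge0$, each of its facets is defined by an inequality $a^\top x\le\beta$ with $a\ge0$ and $\beta>0$. We call these facets \emph{non-trivial}, and refer to $\{v:a_v>0\}$ as their \emph{support}. We use Scarf's Lemma in the form given in~\cite{BCS}.

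\begin{lemma}[Scarf~\cite{Scarf}]\label{lem:scarf}
Let $A$ be a non-negative matrix without zero columns, and let $\beta$ be a non-negative vector. Suppose that each row $i$ strictly ranks the columns $j$ with $A_{ij}>0$. Then $\{x\ge0:Ax\le\beta\}$ has an extreme point $x$ with the following property. For each column $j$ there is a row $i$ such that $A_{ij}>0$, $(Ax)_i=\beta_i$, and no column $k$ with $A_{ik}x_k>0$ is ranked below $j$ by row $i$.
\end{lemma}

\noindent
{\bf Perfect graphs.}
A graph is \emph{perfect} if $\chi=\omega$ holds for all of its induced subgraphs. An \emph{odd hole} is an induced cycle of odd length at least five, and an \emph{odd antihole} is the complement of one; neither is perfect. We need the following classical facts.

\begin{theorem}[Lov\'asz~\cite{Lovasz}, Chv\'atal~\cite{Chvatal}]\label{thm:perfect}
Let $G$ be perfect. Then $\co G$ is perfect, and so is every graph obtained from $G$ by replacing vertices with cliques. Moreover, $\STAB(G)$ is described by $x\ge0$ and the inequalities $\sum_{v\in Q}x_v\le1$ for the cliques $Q$ of $G$.
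\end{theorem}

\noindent
{\bf Graph classes.}
Let $G_0$ be a graph on $\{1,\dots,n\}$, and let $G_1,\dots,G_n$ be disjoint graphs. The \emph{substitution} $G_0[G_1,\dots,G_n]$ is the union of $G_1,\dots,G_n$ together with all edges between $G_i$ and $G_j$ for each edge $ij$ of $G_0$. If every $G_i$ is complete, we call it a \emph{clique blow-up} of $G_0$.

\begin{definition}\label{def:basic}
A graph $G$ is \emph{locally perfect} if $G[B_5(v)]$ is perfect for each vertex $v$. It is \emph{basic} if it is locally perfect, or if $\co G$ has no cycle of length $3$, $5$ or $7$. The class $\CC$ is defined recursively. It contains the one-vertex graph, and it contains $G_0[G_1,\dots,G_n]$ whenever $G_0$ is basic and $G_1,\dots,G_n\in\CC$.
\end{definition}

A shortest odd cycle is always induced. Hence $\co G$ has no cycle of length $3$, $5$ or $7$ if and only if $\alpha(G)\le2$ and $G$ has no induced $C_5$ or $\co{C_7}$. Perfect graphs are locally perfect, and all basic graphs belong to $\CC$.

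\begin{lemma}[$\star$]\label{lem:closure}
Induced subgraphs and clique blow-ups of basic graphs are basic. The class $\CC$ is closed under taking induced subgraphs and under substituting a member of $\CC$ for a vertex.
\end{lemma}

\subsection{\texorpdfstring{Kernels and $M$-Orders}{Kernels and M-Orders}}\label{sec:orders}

An \emph{orientation} of $G$ replaces each edge with one arc or with two opposite arcs; in the latter case both arcs are \emph{reversible}. A \emph{kernel} is a stable set $K$ such that every vertex outside $K$ has an arc to a vertex of $K$.

Given an orientation, write $u\prec v$ if $(u,v)$ is an arc and $(v,u)$ is not. In this case we say that $u$ is \emph{below} $v$. A directed triangle has fewer than two reversible arcs exactly if it consists of arcs $u\prec v\prec z$ and an arc from $z$ to $u$. Therefore, $M$-clique-acyclic orientations correspond bijectively to the following relations.

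\begin{definition}
An \emph{$M$-order} on $G$ is an asymmetric relation $\prec$, relating only adjacent vertices, such that
\begin{equation}
\text{if $u\prec v\prec z$ and $u$ is adjacent to $z$, then $u\prec z$.}\tag{T}\label{eq:T}
\end{equation}
A vertex $v$ \emph{blocks} a stable set $S$ if $v\notin S$ and every neighbor of $v$ in $S$ is below $v$.
\end{definition}

The kernels are precisely the stable sets that no vertex blocks. We write $u\preceq v$ if $u=v$ or $u\prec v$. Note that $\prec$ may have cycles, but its restriction to a clique is a strict partial order. In particular, every non-empty clique has a minimal element.

The known obstructions are as follows; the case of $\co{C_7}$ is from~\cite{LM}.

\begin{proposition}[$\star$]\label{prop:necessary}
If $G$ contains an odd hole or an induced $\co{C_7}$, then $G$ has a simple orientation with no directed triangle and no kernel. In particular, $G$ is not kernel-$M$-solvable.
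\end{proposition}

\section{A Criterion from Scarf's Lemma}\label{sec:criterion}

When Scarf's Lemma is applied to a clique constraint, the row ranks the vertices by a linear extension of $\prec$. The relevant feature of the lowest vertex is that it cannot block a stable set for which the constraint is tight. We turn this feature into a definition.

\begin{definition}
Let $G=(V,E)$ be a graph with an $M$-order $\prec$ and weights $w:V\to\mathbb R_{>0}$. A stable set is \emph{heavy} if it has maximum weight. A vertex is \emph{safe} if it blocks no heavy set. A set $L\subseteq V$ is \emph{closed} if $u\prec v$ and $v\in L$ imply $u\in L$.

The graph $G$ is \emph{tame} if, for every $M$-order and all positive weights, each non-empty closed set contains a safe vertex.
\end{definition}

Since the weights are positive, heavy sets are maximal stable sets. Hence, if $v$ blocks a heavy set $S$, then $S$ contains a vertex below $v$. We will use this repeatedly.

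\begin{theorem}\label{thm:criterion}
Suppose that $G[Y]$ is tame for every non-empty subset $Y$ of the support of a non-trivial facet of $\STAB(G)$. Then $G$ is kernel-$M$-solvable.
\end{theorem}

\begin{proof}
Fix an $M$-order on $G$. Write $\STAB(G)=\{x\ge0:Ax\le\beta\}$ with one row for each non-trivial facet. The matrix $A$ is non-negative, and it has no zero column because the polytope is bounded.

Consider a row $a$ with support $X$. We list the elements of $X$ as $v_1,\dots,v_m$ in the following way. Having chosen $v_1,\dots,v_{j-1}$, we set $X_j=X\setminus\{v_1,\dots,v_{j-1}\}$. We then let $v_j$ be a safe vertex of $G[X_j]$ with respect to the induced $M$-order and the weights $a$. Such a vertex exists, since $G[X_j]$ is tame and its whole vertex set is closed. The row ranks $v_1$ lowest, $v_2$ next, and so on.

Lemma~\ref{lem:scarf} yields an extreme point of $\STAB(G)$, which is the characteristic vector of a stable set $K$. Let $v\notin K$, and let $a$ be the row that the lemma provides for $v$. In the notation above, $v=v_j$ for some $j$, and $K\cap X\subseteq X_j$. The row is tight, so $K\cap X$ has the largest $a$-weight among all stable sets of $G$. In particular, it is heavy in $G[X_j]$. As $v_j$ is safe in this graph, it has a neighbor in $K\cap X$ that is not below it. Thus $v$ does not block $K$, and $K$ is a kernel.
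\end{proof}

We close this section by recording what a perfect subgraph can do for us.

\begin{lemma}\label{lem:piece}
Let $G$ have an $M$-order and positive weights, let $G[P]$ be perfect, and let $b\in P$. Then some $u\in P$ with $u\preceq b$ blocks no heavy set of $G$ that is contained in $P$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:perfect}, the maximum weight of a stable set of $G[P]$ is the optimum of the linear program given by the clique constraints. Take an optimal dual solution. Since $w(b)>0$, some clique $Q\subseteq P$ containing $b$ has a positive dual value. By complementary slackness, $Q$ meets every maximum-weight stable set of $G[P]$, and hence every heavy set $S\subseteq P$. Let $u\preceq b$ be a minimal element of $Q$. The vertex in $S\cap Q$ is either $u$ or a neighbor of $u$ that is not below $u$. So $u$ does not block $S$.
\end{proof}

\section{Tame Graph Classes}\label{sec:classes}

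We now show that all members of $\CC$ are tame, starting with the two kinds of basic graphs.

\subsection{Graphs with Stability Number Two}\label{sec:two}

For a pair $u\prec v$, let $R(u,v)$ be the set of vertices that are below both $u$ and $v$. By~\eqref{eq:T}, every vertex below $u$ either belongs to $R(u,v)$ or is a non-neighbor of $v$.\begin{theorem}\label{thm:two}
If $\co G$ has no cycle of length $3$, $5$ or $7$, then $G$ is tame.
\end{theorem}

\begin{proof}
Fix an $M$-order and positive weights, and suppose that a non-empty closed set $L$ contains no safe vertex. Then every vertex of $L$ has a vertex below it. As $\alpha(G)\le2$, the non-neighbors of any vertex form a clique.

\begin{claim}\label{clm:empty}
There is a pair $u\pr v$ in $L$ with $R(u,v)=\emptyset$.
\end{claim}

\begin{claimproof}
Choose $v_1\prec v_0$ in $L$ such that $R=R(v_1,v_0)$ is inclusion-wise minimal, and suppose that $R\neq\emptyset$.

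We extend this pair to an infinite sequence in $L$ with $v_{i+1}\prec v_i$ and $R(v_{i+1},v_i)=R$, such that $v_i$ and $v_{i+2}$ are always distinct and non-adjacent. Given $v_i$ and $v_{i+1}$, let $K$ be the set of vertices outside $R$ that are below $v_{i+1}$. It consists of non-neighbors of $v_i$, so it is a clique. If $K$ were empty, then any $y\in R$ would satisfy $R(y,v_{i+1})\subseteq R\setminus\{y\}$, contradicting the choice of $R$. Let $v_{i+2}$ be a minimal element of $K$. Then $R(v_{i+2},v_{i+1})\subseteq R$, and equality holds by the choice of $R$.

Now take $y\in R$, so $y\prec v_i$ for all $i$. Since $R(y,v_0)$ is not a proper subset of $R$, there is a vertex $z\prec y$ with $z\notin R$. By asymmetry, $z$ differs from every $v_i$. It cannot be adjacent to both $v_i$ and $v_{i+1}$, since \eqref{eq:T} would then give $z\in R(v_{i+1},v_i)=R$. As $\{z,v_1,v_3\}$ is not stable, $z$ is adjacent to $v_j$ for some $j\in\{1,3\}$. But then $\{z,v_{j-1},v_{j+1}\}$ is a stable set of size three, a contradiction.
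\end{claimproof}

\begin{claim}\label{clm:walk}
If $u\prec v$ are in $L$ and $R(u,v)=\emptyset$, then $\co G$ has a walk of length three from $v$ to $u$.
\end{claim}

\begin{claimproof}
The vertices below $u$ are non-neighbors of $v$, so they form a clique. Let $S$ be a heavy set blocked by $u$, and let $t\in S$ be below $u$. Since $\{t,v\}$ is stable and $S$ is maximal, $S$ contains a second vertex $z$. This vertex is not adjacent to $t$, so it is not below $u$. As $u$ blocks $S$, it follows that $z$ is a non-neighbor of $u$. Hence $v,t,z,u$ is a walk in $\co G$.
\end{claimproof}

Take $u\prec v$ as in Claim~\ref{clm:empty}, and let $u'$ be a minimal element of the non-empty clique of vertices below $u$. Then $u'\in L$ and $R(u',u)=\emptyset$. By Claim~\ref{clm:walk}, $\co G$ has walks of length three from $v$ to $u$ and from $u$ to $u'$. Moreover, $u'v$ is an edge of $\co G$. Together they form a closed walk of length seven. This walk contains an odd cycle of length at most seven, contradicting our assumption.
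\end{proof}

\subsection{Locally Perfect Graphs}\label{sec:local}

For larger stability numbers, the analogue of Claim~\ref{clm:empty} fails; an example is obtained by substituting a directed four-cycle for each vertex of a directed four-cycle. The next lemma is a replacement that holds in every graph. It finds a vertex whose lower neighbors all lie in two small balls.

\begin{lemma}\label{lem:local}
Let $G$ be a graph with an $M$-order, and let $L$ be a non-empty closed set. Then there are vertices $b\preceq c$ in $L$ such that every vertex below $b$ lies in $B_2(b)\cup B_1(c)$.
\end{lemma}

\begin{proof}
Suppose that there is no such pair, and take any $p_0\in L$. Using the pair $b=c=p_0$, we find $p_1\prec p_0$ with $p_1\notin B_2(p_0)$. For $j\ge1$, using the pair $b=p_j$ and $c=p_{j-1}$, we find $p_{j+1}\prec p_j$ with
\[
p_{j+1}\notin B_2(p_j)\cup B_1(p_{j-1}).
\]
All these vertices lie in $L$. Since $p_{j+1}$ is adjacent to $p_{j-1}$, \eqref{eq:T} gives $p_{j+1}\prec p_{j-1}$.

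Fix $i$. We show by induction that for every $j>i$, either $p_j\prec p_i$ or $d(p_j,p_i)=1$. We have just seen this for $j\le i+2$, so let $j\ge i+3$. Since $d(p_{j-1},p_{j-2})\ge3$, these two vertices are not both at distance one from $p_i$. By induction, one of them, say $q$, is below $p_i$. Hence $p_j\prec q\prec p_i$. Asymmetry gives $p_j\ne p_i$, and \eqref{eq:T} completes the induction step.

In particular, the vertices $p_0,p_1,\dots$ are pairwise distinct, which is impossible in a finite graph.
\end{proof}

\begin{theorem}\label{thm:local}
Every locally perfect graph is tame.
\end{theorem}

\begin{proof}
Fix an $M$-order and positive weights, and suppose that a non-empty closed set $L$ contains no safe vertex. Take $b\preceq c$ as in Lemma~\ref{lem:local}. Each $u\preceq b$ lies in $L$, so it blocks some heavy set $S_u$. Observe that
\begin{equation}\label{eq:below}
t\prec u\preceq b\quad\text{implies}\quad t\in B_2(b)\cup B_1(c).
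\end{equation}
Indeed, if $t\notin B_1(b)$, then $t$ is adjacent to $b$, and so $t\prec b$ by~\eqref{eq:T}.

We will find a set $P\ni b$ such that $G[P]$ is perfect and $S_u\subseteq P$ for every $u\in P$ with $u\preceq b$. This contradicts Lemma~\ref{lem:piece}. We distinguish two cases.

\smallskip
{\bf Case A:} $d(b,c)\le5$. There is a vertex $z$ with $d(z,b)\le2$ and $d(z,c)\le3$. Set $P=B_5(z)$, and let $u\preceq b$. The set $S_u$ contains a vertex $t\prec u$. By~\eqref{eq:below},
\[
S_u\subseteq B_1(t)\subseteq B_3(b)\cup B_2(c)\subseteq P.
\]

{\bf Case B:} $d(b,c)\ge6$. In particular, $b\prec c$. Set $P=B_3(b)$, and let $u\in P$ with $u\preceq b$. As $P$ is disjoint from $B_1(c)$, we have $u\in B_2(b)$. It suffices to show that $S_u$ meets $B_2(b)$, so suppose that it does not.

By~\eqref{eq:below}, every neighbor of $u$ in $S_u$ lies in $B_1(c)$. Let $t$ be such a neighbor. If $S_u$ also contained a non-neighbor $s$ of $u$, then
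\[
d(b,c)\le d(b,u)+d(u,s)+d(s,t)+d(t,c)\le5,
\]
which is not the case. So all vertices of $S_u$ are below $u$ and lie in $B_1(c)$. Thus $c$ has no neighbor in $S_u$, and the maximality of $S_u$ gives $c\in S_u$. Now $c\prec u\preceq b$, and $c$ is adjacent to $b$. Hence $c\prec b$, contradicting $b\prec c$.
\end{proof}

\begin{remark}\label{rem:radius}
The radius in Theorem~\ref{thm:local} cannot be lowered to two. In $\co{C_7}$ every ball of radius two induces the complement of a path, and is therefore perfect. All proper induced subgraphs of $\co{C_7}$ are perfect and hence tame. So $\co{C_7}$ itself is not tame, by Theorem~\ref{thm:criterion} and Proposition~\ref{prop:necessary}.
\end{remark}

\subsection{Substitution}\label{sec:subst}

An $M$-order on $G_0[G_1,\dots,G_n]$ may treat the vertices of one $G_i$ differently, so we cannot simply contract $G_i$ to a single vertex. Instead, we keep all of its safe vertices and turn them into a clique.

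\begin{lemma}\label{lem:subst}
If $G_1,\dots,G_n$ are tame and every clique blow-up of $G_0$ is tame, then $G=G_0[G_1,\dots,G_n]$ is tame.
\end{lemma}

\begin{proof}
Fix an $M$-order $\prec$ and positive weights on $G$, and equip each $G_i$ with their restrictions. Let $X_i$ be the vertex set of $G_i$, let $\alpha_i$ be the weight of its heavy sets, and let $Y_i$ be the set of its safe vertices. Since $G_i$ is tame, $Y_i$ meets every non-empty closed set of $G_i$. Note that a heavy set of $G$ either avoids $X_i$ or intersects it in a heavy set of $G_i$.

Let $G'$ be the clique blow-up of $G_0$ in which vertex $i$ is replaced by a clique on $Y_i$, and give each vertex of $Y_i$ the weight $\alpha_i$. The heavy sets of $G$ and of $G'$ then have the same weight. For $y\in Y_i$ and $z\in Y_j$ with $i\neq j$, we set $y\prec' z$ if $y\prec z$ and all vertices of some heavy set of $G_i$ are below $z$. Vertices in the same $Y_i$ are left unrelated.

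\begin{claim}
The relation $\prec'$ is an $M$-order on $G'$.
\end{claim}

\begin{claimproof}
Only \eqref{eq:T} needs to be checked. Let $y\prec'z\prec'y'$, where $y\in Y_i$ is adjacent to $y'$ in $G'$. Let $T$ be a heavy set of $G_i$ all of whose vertices are below $z$. By asymmetry $y'\notin T$, and by \eqref{eq:T} for $\prec$, every $G$-neighbor of $y'$ in $T$ is below $y'$. If $y'\in Y_i$, then $y'$ blocks $T$ in $G_i$, contradicting the definition of $Y_i$. So $y'\notin Y_i$, and $y'$ is adjacent in $G$ to all of $X_i$. Hence $y$ and all vertices of $T$ are below $y'$, that is, $y\prec'y'$.
\end{claimproof}

Suppose now that a non-empty closed set $L$ of $G$ contains no safe vertex. Let $L'=L\cap\bigcup_iY_i$. This set is closed with respect to $\prec'$. It is non-empty, because some $L\cap X_i$ is a non-empty closed set of $G_i$. We show that every $y\in L'$ blocks a heavy set of $G'$, which contradicts the tameness of $G'$.

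Let $y\in L\cap Y_i$, and let $S$ be a heavy set of $G$ blocked by $y$. Since $y$ is safe in $G_i$, the set $S$ avoids $X_i$. For each $j$ with $S\cap X_j\ne\emptyset$, we choose a vertex $y_j\in Y_j$ as follows. If $ij$ is not an edge of $G_0$, the choice is arbitrary. Otherwise, all vertices of the heavy set $S\cap X_j$ of $G_j$ are below $y$. The set $\{x\in X_j:x\prec y\}$ is then non-empty, and it is closed in $G_j$ by~\eqref{eq:T}. We choose $y_j\in Y_j$ from this set, so that $y_j\prec'y$.

The chosen vertices form a stable set of $G'$ with the same weight as $S$. This set is heavy in $G'$, and $y$ blocks it.
\end{proof}

\section{\texorpdfstring{Characterizing Kernel-$M$-Solvability}{Characterizing Kernel-M-Solvability}}\label{sec:char}

We can now state our general existence theorem.

\begin{theorem}\label{thm:main}
If the support of every non-trivial facet of $\STAB(G)$ induces a member of $\CC$, then $G$ is kernel-$M$-solvable. In particular, every graph in $\CC$ is kernel-$M$-solvable.
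\end{theorem}

\begin{proof}
Basic graphs are tame by Theorems~\ref{thm:two} and~\ref{thm:local}, and so are their clique blow-ups by Lemma~\ref{lem:closure}. By Lemma~\ref{lem:subst} and induction on the definition of $\CC$, every member of $\CC$ is tame. As $\CC$ is closed under taking induced subgraphs, both statements follow from Theorem~\ref{thm:criterion}.
\end{proof}

This answers the two questions of Langlois and Meunier.

\begin{corollary}\label{cor:antihole}
For odd $n\ge5$, the antihole $\co{C_n}$ is kernel-$M$-solvable if and only if $n\ge9$. In particular, kernel-$M$-solvability does not characterize perfect graphs. Moreover, $\chi/\omega$ is unbounded on kernel-$M$-solvable graphs.
\end{corollary}

\begin{proof}
Since $\co{C_5}$ is an odd hole, Proposition~\ref{prop:necessary} covers $n\in\{5,7\}$. For $n\ge9$ the graph $\co{C_n}$ is basic, so Theorem~\ref{thm:main} applies.

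For the last statement, let $F_1=\co{C_9}$ and $F_{k+1}=F_1[F_k,\dots,F_k]$. The graph $F_k$ belongs to $\CC$ and has $9^k$ vertices, with $\alpha(F_k)=2^k$ and $\omega(F_k)=4^k$. Hence $\chi(F_k)\ge(9/2)^k=(9/8)^k\,\omega(F_k)$.
\end{proof}

To obtain exact characterizations, we use two structure theorems. A \emph{banner} is a four-cycle with one pendant vertex attached, and a graph is \emph{banner-free} if it has no induced banner. A banner contains an induced claw $K_{1,3}$, so claw-free graphs are banner-free. A set $X$ with $1<|X|<|V|$ is \emph{homogeneous} if each vertex outside $X$ is adjacent either to all of $X$ or to none of it.

\begin{theorem}[Ho\`ang~\cite{Hoang}]\label{thm:hoang}
A banner-free graph with no odd hole is perfect, or has stability number at most two, or has a homogeneous set.
\end{theorem}

\begin{theorem}[Shepherd~\cite{Shepherd}]\label{thm:shepherd}
Let $G$ be the complement of the line graph of a simple graph, and let $X$ be the support of a non-trivial facet of $\STAB(G)$. Then $\co G[X]$ is a disjoint union of isolated vertices and odd holes.
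\end{theorem}

\begin{theorem}\label{thm:char}
Let $G$ be a banner-free graph or the complement of the line graph of a simple graph. Then the following are equivalent:
\begin{itemize}
\item[(i)] $G$ is kernel-$M$-solvable;
\item[(ii)] every simple orientation of $G$ without directed triangles has a kernel;
\item[(iii)] $G$ has no odd hole and no induced $\co{C_7}$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:necessary}. So assume (iii).

Suppose first that $G$ is banner-free. We prove that $G\in\CC$ by induction on the number of vertices, using Theorem~\ref{thm:hoang}. If $G$ is perfect or $\alpha(G)\le2$, then $G$ is basic. Otherwise, let $X$ be a homogeneous set, and let $x\in X$. Then $G$ arises from $G-(X\setminus\{x\})$ by substituting $G[X]$ for $x$. Both of these graphs belong to $\CC$ by induction, so $G\in\CC$ by Lemma~\ref{lem:closure}.

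Suppose next that $G$ is the complement of a line graph, and let $X$ be the support of a non-trivial facet. By Theorem~\ref{thm:shepherd} and~(iii), each component of $\co G[X]$ is a single vertex or an odd cycle of length at least nine. Thus $G[X]$ is basic.

In both cases, Theorem~\ref{thm:main} gives~(i).
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that kernel-$M$-solvability is strictly weaker than perfection, and determined which odd antiholes are kernel-$M$-solvable. Scarf's Lemma, applied to the stable set polytope, reduces the existence of kernels to a property of single facets. We verified this property for locally perfect graphs, for the graphs of stability number two that avoid $C_5$ and $\co{C_7}$, and for all graphs built from these by substitution.

The main remaining problem is the last row of Table~\ref{tab:results}. We conjecture that Theorem~\ref{thm:char} holds for all graphs. By Theorem~\ref{thm:criterion}, it would suffice to show that every graph without odd holes and induced $\co{C_7}$ is tame. A more modest goal is to determine the smallest radius for which Theorem~\ref{thm:local} is true. By Remark~\ref{rem:radius} it is three, four or five, and Theorem~\ref{thm:two} shows that three suffices when the stability number is two.

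\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{sec:app}

\subsubsection*{Proof of Lemma~\ref{lem:closure}}

Deleting vertices creates no cycle and decreases no distance in the complement. Hence induced subgraphs of basic graphs are basic.

Let $G'$ be a clique blow-up of a basic graph $G$, and let $\pi$ map each vertex of $G'$ to the vertex of $G$ that it replaces. Then $\pi$ maps edges of $\co{G'}$ to edges of $\co G$. Thus an odd cycle of length at most seven in $\co{G'}$ yields an odd closed walk of the same length in $\co G$, and hence an odd cycle of length at most seven in $\co G$. Similarly, the ball of radius five around a vertex $v$ of $G'$ is contained in $\pi^{-1}(B_5(\pi(v)))$. If $G$ is locally perfect, the latter set induces a clique blow-up of a perfect graph, which is perfect by Theorem~\ref{thm:perfect}. So $G'$ is basic.

The statements about $\CC$ follow by induction on its definition. An induced subgraph of $G_0[G_1,\dots,G_n]$ is obtained by substituting induced subgraphs of some of the $G_i$ into an induced subgraph of $G_0$. Substituting a graph for a vertex of $G_0[G_1,\dots,G_n]$ amounts to making the same substitution in one of the $G_i$. \qed

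\subsubsection*{Proof of Proposition~\ref{prop:necessary}}

A cyclically oriented odd hole has no directed triangle and no kernel. For $\co{C_7}$, take the digraph on $\mathbb Z_7$ with the arcs $(i,i+1)$ and $(i,i+2)$. Its underlying graph is $\co{C_7}$. It has no directed triangle, because three steps add up to a number between $3$ and $6$. A stable set has at most two vertices, and each vertex has two in-neighbors. Hence at most six vertices lie in a given stable set or have an arc to it, and there is no kernel.

Now let $G[X]$ be an odd hole or $\co{C_7}$, oriented as above. Orient $G-X$ acyclically, and direct all remaining edges towards $X$. This creates no directed triangle. No arc leaves $X$, so a kernel of the resulting digraph would intersect $X$ in a kernel of the orientation of $G[X]$, which is impossible. \qed

\end{document}
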